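# Downlink Capacity Scaling in Cooperating Cellular Networks with Completely Outdated Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** When mobiles move fast, channel state information (CSI) reaches the base stations only after the channel has changed. We determine what such completely outdated feedback is worth in an infinite cellular network with full base station cooperation and path loss exponent $\alpha>2$. We show that the downlink capacity per mobile is $\Theta(\log\log\rho)$, where $\rho$ is the SNR. The network is therefore not interference limited, although the transmitters never learn anything about the current channel. A recursive linear scheme achieves $\left(\frac{\alpha-2}{4}-o(1)\right)\log\log\min\{\rho,F\}$ with feedback rate $F$. The upper bound holds for all codes, with any number of base station antennas and with perfect feedback of all past channels and outputs. It keeps the same order if $O(\log\rho)$ bits of timely CSI per mobile and block are added.

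## I. Introduction

Cooperating base stations (BSs) can cancel downlink interference to the extent that they know the channel. In FDD networks this knowledge is obtained by feedback over the uplink. The task is hardest in large networks, where each mobile hears an unbounded number of antennas. Lozano, Heath and Andrews [1] identified these distant antennas as a cause of rate saturation at high SNR.

Bergel, Perets and Shamai [2] showed that saturation can be avoided if the receivers know the channel and the feedback is timely. Using a fixed fraction of the uplink, their scheme achieves a rate of $(\alpha/2-1)\log\log\rho$ per mobile, to first order, in an infinite network. They left the upper bound open. They also raised the case of fast mobiles, whose feedback is outdated on arrival, and suggested treating it by the method of Maddah-Ali and Tse [3].

That method gives $1/(1+\frac12+\dots+\frac1K)$ degrees of freedom per user in a broadcast channel with $K$ users and $K$ antennas, which is optimal. Later work considered finite SNR [4], [5], the cost of the feedback [6], and combinations of outdated and current CSI [7], [8]. These results concern a fixed number of users and do not decide the infinite case. A rough count suggests a negative answer. A cluster of $K$ cells has a signal to interference ratio of order $K^{\alpha/2-1}$ and about $1/\log K$ degrees of freedom per user, so its rate per user stays bounded as $K$ grows. To our knowledge, it was not known whether the capacity itself is bounded.

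In this work we show that the capacity is unbounded and find its order of growth. Our scheme extracts a gain from every distance scale out of the same transmissions. About $\log\log\rho$ scales are available, and each adds a constant to the rate. Our converse shows that no scale can add more than a constant.

Several ingredients come from earlier work. The basic step of the scheme adapts ergodic interference alignment [9], in the delayed feedback form of Kang and Choi [10]. Retransmitting the estimation error goes back to Schalkwijk and Kailath [11]. The converse starts from the chain of enhanced receivers in [3]. It also uses auxiliary receivers [12] and a telescoping argument related to the pinning lemma [13]. Lemma 2 uses the idea of Davoodi and Jafar [14] that inputs which a receiver cannot distinguish constrain its channel. The new elements are the recursion in the scheme and the multiscale choice of receivers in the converse.

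Section II gives the model and Section III states the results. Section IV contains the proofs, Section V a numerical illustration, and Section VI the conclusions.

## II. System model & Preliminaries

The network consists of $N$ cells on a $\sqrt N\times\sqrt N$ grid. Each cell has one single antenna mobile and a BS with at least one antenna. There are $M$ antennas in total, and they cooperate fully. In fading block $t$, which lasts $T$ symbols, the mobiles receive
$$Y(t)=H(t)X(t)+Z(t).$$
Here $X(t)$ is $M\times T$, and the noise entries are independent $\mathcal{CN}(0,1)$. The average of $E\|X(t)\|^2$ over the blocks is at most $\rho NT$. Norms are Euclidean (Frobenius) and logarithms are natural.

The channel entries $H_{ij}(t)\sim\mathcal{CN}(0,\sigma_{ij}^2)$ are independent over $i$, $j$ and $t$, with
$$\kappa^{-1}(1+d_{ij})^{-\alpha}\le\sigma_{ij}^2\le\kappa(1+d_{ij})^{-\alpha},\qquad \alpha>2. \tag{1}$$
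Here $d_{ij}$ is the maximum-norm distance between the cells of mobile $i$ and antenna $j$. The constant $\kappa\ge1$ allows for bounded shadowing and for other regular layouts, such as the hexagonal one.

The messages $W_i$ are independent and uniform. As in [3], the mobiles know the channel matrices when they decode. All terminals may share randomness. The capacity per mobile is the supremum of $\frac1N\sum_iR_i$ over rates per symbol that are achievable with vanishing error probability. We consider two feedback models.

*Outdated CSI.* After block $t$ has ended, each mobile reports a function of its own row of $H(t)$, using at most $TF$ nats on average. We denote by $C(\rho,F)$ the lower limit of the capacity per mobile as $N\to\infty$.

*Enhanced feedback.* The BSs know all channels and outputs of earlier blocks exactly. In addition, at the start of each block they receive a timely report from every mobile. The report is a function of that mobile's current channel row and of earlier channels, and has entropy at most $B$. We denote by $\bar C(\rho,B)$ the upper limit of the capacity per mobile as $N\to\infty$.

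Clearly $C(\rho,F)\le\bar C(\rho,0)$ for every $F\le\infty$.

We use two standard facts. The first is the Donsker–Varadhan inequality [15]. If $H'$ has the law of $H$ and is independent of $V$, then
$$E f(H,V)\le I(H;V)+E\log E\big[e^{f(H',V)}\,\big|\,V\big]. \tag{2}$$
The second is the mean of an inverse Wishart matrix [16]. If $G$ is $n\times p$ with independent $\mathcal{CN}(0,1)$ entries and $n>p$, then
$$E(G^*G)^{-1}=\frac{I}{n-p}. \tag{3}$$

## III. Downlink rate scaling with outdated feedback

**Theorem 1 (Achievable rate).** For every $T\ge1$,
$$\liminf_{\min\{\rho,F\}\to\infty}\ \frac{C(\rho,F)}{\log\log\min\{\rho,F\}}\ \ge\ \frac{\alpha-2}{4}.$$

**Theorem 2 (Upper bound).** There is a constant $c$, depending only on $\alpha$ and $\kappa$, such that for all $\rho\ge16$, $T\ge1$ and $B\ge0$,
$$\bar C(\rho,B)\le c\,\big[\log\log\rho+\log T+\log(1+B)\big].$$

*Proof of the theorems:* See Section IV.

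For fixed $T$, the two theorems give
$$C(\rho,\infty)=\Theta(\log\log\rho),\qquad \bar C(\rho,0)=\Theta(\log\log\rho).$$
Outdated CSI thus achieves the same order of growth that [2] obtained with timely CSI, and at least half of its leading constant. Output feedback and additional antennas do not improve the order.

The theorems also bear on uplink-downlink balancing. A fixed fraction of the uplink supports a feedback rate of order $\log\rho$ [2]. If this feedback is outdated, Theorem 1 still gives an unbounded rate, of order at least $\log\log\log\rho$. If it is timely, Theorem 2 applies with $B=O(\log\rho)$. Hence no combination of such timely CSI with retrospective alignment can exceed the doubly logarithmic order, even if the outdated feedback is free.

## IV. Proof of Theorems 1 and 2

Subsections A–C prove Theorem 1, and Subsections D–E prove Theorem 2. The letter $c$ denotes constants that depend only on $\alpha$ and $\kappa$ and may change from line to line. In Subsections A–C, these constants and those implied by $O(\cdot)$ may also depend on a fixed integer $\ell_0\ge3$.

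### A. Downlink transmission scheme

Take a cluster of $a\times a$ cells with one active antenna in each, and let $H$ be its channel matrix. For now we ignore the noise and the other clusters, and we prescribe a joint law for the matrices of different channel uses. Subsection C removes these idealizations.

Define the *complement* $\tilde H$ of $H$ as follows. For $i\ne j$, set $\tilde H_{ij}=-H_{ij}$. The entry $\tilde H_{ii}$ has the phase of $H_{ii}$, and its magnitude satisfies
$$e^{-|\tilde H_{ii}|^2/\sigma_{ii}^2}+e^{-|H_{ii}|^2/\sigma_{ii}^2}=1.$$
The second term is uniform on $(0,1)$, so $H\mapsto\tilde H$ is an involution that preserves the law. The matrix $\Omega=H+\tilde H$ is diagonal, with $|\Omega_{ii}|^2\ge\sigma_{ii}^2\log2$.

Put
$$n_\ell=2^{2^\ell},\qquad r_\ell=\max\{1,\sqrt{n_\ell}/5\}.$$
We construct procedures $\Pi_\ell$ for $\ell\ge0$. The input of $\Pi_\ell$ is $n_\ell$ vectors $e_v\in\mathbb C^{a^2}$, and mobile $i$ wants the $i$-th entry of each. The procedure takes $\tau_\ell$ *rounds* of $n_\ell$ channel uses. Each mobile estimates its entries linearly from its own observations. The errors have the form
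$$e_v-\hat e_v=A_v s,\qquad s=\sum_{v'} e_{v'}, \tag{4}$$
where the matrices $A_v$ depend only on the channels. Thus a single vector $s$ determines all $n_\ell$ errors.

*The procedure $\Pi_0$.* This is one *pairing round*. Send $e_0$ over $H$ and $e_1$ over $\tilde H$, producing outputs $y_0$ and $y_1$. Then
$$e_0-\Omega^{-1}(y_0-y_1)=\Omega^{-1}\tilde Hs,\qquad e_1-\Omega^{-1}(y_1-y_0)=\Omega^{-1}Hs.$$
Since $\Omega$ is diagonal, each mobile uses only its own observations.

*The procedure $\Pi_{\ell+1}$.* Index the $n_\ell^2$ inputs as $e_{u,v}$.

1. For each $v$, apply $\Pi_\ell$ to $(e_{u,v})_u$. All these copies use the same channel realization. The errors are $A_us_v$, where $s_v=\sum_ue_{u,v}$.

2. For each $u$, apply $\Pi_\ell$ to the errors $(A_us_v)_v$. These copies use new, mutually independent channel realizations. The mobiles add the new estimates to the old ones. The errors become
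$$\Gamma_{u,v}\,s,\qquad \Gamma_{u,v}=A'_{u,v}A_u,\qquad s=\sum_vs_v,$$
with $A'_{u,v}$ independent of $A_u$.

3. If $\ell\ge\ell_0$, add a *cleaning round*, in which $s$ is sent over $n_{\ell+1}$ new independent channels. Mobile $i$ observes $Gs$, where $G$ stacks its $n_{\ell+1}$ channel rows. Let $\mathcal N=\{j:d_{ij}\le r_{\ell+1}\}$, so that $|\mathcal N|\le9r_{\ell+1}^2\le n_{\ell+1}/2$. Let $\gamma$ be row $i$ of $\Gamma_{u,v}$. The mobile adds $\gamma_{\mathcal N}G_{\mathcal N}^{+}Gs$ to its estimate, where the subscript selects columns and $+$ denotes the pseudoinverse. Its error row becomes
$$\gamma-\gamma_{\mathcal N}G_{\mathcal N}^{+}G. \tag{5}$$

The copies within each of steps 1 and 2 run in parallel rounds. The form (4) is preserved. We have $\tau_{\ell+1}=2\tau_\ell$ for $\ell<\ell_0$ and $\tau_{\ell+1}=2\tau_\ell+1$ otherwise, so
$$\tau_\ell\le2^\ell(1+2^{-\ell_0}). \tag{6}$$

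### B. Residual interference

For $r\ge1$, let $\varphi_r(i,j)=r^{\alpha-2}(r+d_{ij})^{-\alpha}$.

**Lemma 1.** The error matrices of $\Pi_\ell$ satisfy $E|A_v(i,j)|^2\le\varepsilon_\ell\,\varphi_{r_\ell}(i,j)$, where
$$\log\frac1{\varepsilon_\ell}=\frac{\alpha-2}{4}\,\ell\,2^\ell\log2+O(2^\ell). \tag{7}$$
Moreover, for inputs with independent $\mathcal{CN}(0,1)$ entries, a number $\mathcal E_\ell=e^{O(2^\ell)}$ bounds both the second moment of every transmitted symbol and the mean square norm of the coefficient vector of every estimate. All bounds are uniform in $a$.

*Proof.* Since $\alpha>2$, we have $\sum_k\varphi_r(i,k)\le c$. For each $k$, one of $d_{ik}$ and $d_{kj}$ is at least $d_{ij}/2$. Hence
$$\sum_k\varphi_r(i,k)\varphi_r(k,j)\le c\,\varphi_r(i,j). \tag{8}$$

Let $S$ be a diagonal matrix of signs, and replace every channel matrix $H$ by $SHS$. This preserves the joint law and commutes with complementation. By induction it replaces each $A_v$ by $SA_vS$. Distinct entries of a row of $A_v$ are therefore orthogonal random variables. Together with the independence in step 2 and with (8), this gives
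$$E|\Gamma_{u,v}(i,j)|^2=\sum_kE|A'_{u,v}(i,k)|^2\,E|A_u(k,j)|^2\le c\,\varepsilon_\ell^2\,\varphi_{r_\ell}(i,j). \tag{9}$$

Now let $\ell\ge\ell_0$. By (3), (9) and (1),
$$E\|\gamma_{\mathcal N}G_{\mathcal N}^+\|^2=\sum_{j\in\mathcal N}\frac{E|\gamma_j|^2}{\sigma_{ij}^2\,(n_{\ell+1}-|\mathcal N|)}\le c\,\varepsilon_\ell^2\,r_\ell^{\alpha-2}. \tag{10}$$
The row (5) vanishes on $\mathcal N$. For $j\notin\mathcal N$, column $j$ of $G$ has zero mean and is independent of $(\gamma,G_{\mathcal N})$. Entry $j$ of (5) therefore has second moment
$$E|\gamma_j|^2+\sigma_{ij}^2E\|\gamma_{\mathcal N}G_{\mathcal N}^+\|^2\le c\,\varepsilon_\ell^2\,r_\ell^{\alpha-2}(r_{\ell+1}+d_{ij})^{-\alpha}=c\,\varepsilon_\ell^2\,n_\ell^{1-\alpha/2}\varphi_{r_{\ell+1}}(i,j).$$
Here we used $d_{ij}>r_{\ell+1}$ and $r_{\ell+1}/r_\ell=\sqrt{n_\ell}$. For the finitely many $\ell<\ell_0$, the same bound follows from (9) with a larger $c$. The bound on $\Omega_{ii}$ shows that $\varepsilon_0$ can be taken constant. We may thus define
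$$\varepsilon_{\ell+1}=c\,\varepsilon_\ell^2\,n_\ell^{1-\alpha/2}. \tag{11}$$
Taking logarithms,
$$\frac{\log(1/\varepsilon_{\ell+1})}{2^{\ell+1}}=\frac{\log(1/\varepsilon_\ell)}{2^\ell}+\frac{\alpha-2}{4}\log2-\frac{\log c}{2^{\ell+1}}.$$
Summing over $\ell$ proves (7).

By (7), there is $c_0\ge1$ such that the rows of $A_v$ have mean square norm at most $c_0^{2^\ell}$ for all $\ell$. Every transmitted vector is a matrix times a sum of some of the inputs. These matrices have the sign symmetry used above. Step 2 multiplies such a matrix on the right by an independent $A_u$, and step 3 uses the identity matrix. By induction and the equality in (9), their rows also have mean square norm at most $c_0^{2^\ell}$. Each transmitted symbol thus has second moment at most $n_\ell c_0^{2^\ell}$.

Finally, let $g_\ell$ be the largest mean square norm of a coefficient vector. Then $g_0\le c$. The three steps use different observations, so (10) gives $g_{\ell+1}\le2g_\ell+c\,\varepsilon_\ell^2r_\ell^{\alpha-2}$. Hence $g_\ell\le e^{O(2^\ell)}$. ∎

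### C. Channel quantization and rate lower bound

*Causal structure.* Call an input index a *lane*. Each lane has one channel use per round. The lanes are grouped into *bundles*, which start as single lanes and merge in pairs after each pairing round. In step 2, a bundle consists of all values of $u$ together with one bundle of values of $v$. The *history* of a bundle is the list of earlier channel matrices of its lanes. Induction over steps 1–3 gives two properties.

- All bundles have the same history. Each bundle transmits the same function of this history and of its own inputs.
- The matrices of one bundle in a round are i.i.d. and independent of the history. In a cleaning round, all bundles get the same matrices. In a pairing round, the first bundle of every pair gets the same matrices, and the second gets their complements.

A bundle therefore does not need to know its partner until after the round. This allows us to find the prescribed couplings after the fact.

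*Matching.* Let $[\cdot]$ denote entrywise quantization on a square grid with cells of diameter $\delta$. The *label* of $H$ is $([H],[\tilde H])$, so complementation swaps the two parts of a label. After each block, every mobile reports its row of the label. The *record* of a bundle is the list of labels of its history. Let $P(\omega)$ be the probability of record $\omega$ in the ideal procedure.

Start with $J$ lanes whose inputs have independent $\mathcal{CN}(0,1)$ entries. In every round, give each lane its own fading block. The $T$ symbols of a block carry $T$ parallel copies of the scheme with independent data.

Before a pairing round, split the bundles of each record into two halves. After the round, pair bundles of the first half with bundles of the second half whose new labels are the swapped ones. Drop unpaired bundles. After every round, also drop any surplus, so that at most $JP(\omega)$ lanes have record $\omega$. Dropped lanes stay silent and are estimated by zero.

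By the law of large numbers and induction on the rounds, the fraction of lanes with record $\omega$ tends to $P(\omega)$ in probability as $J\to\infty$. There are countably many records, so the dropped fraction tends to zero.

Using shared randomness, give each record a representative history. It extends the representative of the previous record by drawing the new matrices from their ideal conditional law given their labels. All transmitted signals and receiver coefficients are computed from the representatives. This has two consequences.

- Each true channel entry is within $\delta$ of its representative.
- Under $P$, the representative history has exactly the ideal law. Since surplus is dropped, the bounds of Lemma 1 hold for expected sums over the surviving lanes, divided by $J$.

*Disturbances.* Tile the network by clusters, leaving $o(N)$ cells idle. Run the scheme in all clusters, with amplitudes multiplied by $\sqrt{\rho/\mathcal E_\ell}$. This meets the power constraint.

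Consider a mobile at distance at least $\sqrt a$ from the edge of its cluster. After rescaling, each of its observations differs from the ideal one by quantization mismatch, interference from other clusters, and noise. Averaged over the blocks, this disturbance has power at most
$$\nu=3\mathcal E_\ell\big(\delta^2a^4+c\,a^{1-\alpha/2}+1/\rho\big).$$
An estimate uses only the $n_\ell\tau_\ell$ observations of its final bundle. By (4), Lemma 1 and the Cauchy–Schwarz inequality, the mean absolute error over the $J$ lanes satisfies
$$\Delta\le\sqrt{c\,n_\ell\varepsilon_\ell}+\sqrt{\mathcal E_\ell\,n_\ell\tau_\ell\,\nu}+o_J(1).$$
Take $a=\lceil\exp(c_1\ell2^\ell)\rceil$ with a large constant $c_1$, and take $\delta=a^{-3}$. If $\rho\ge a^3$ and $J$ is large, then $\Delta^2\le c\,n_\ell\varepsilon_\ell$. A report consists of $2a^2$ quantized Gaussian variables. It needs $O(a^2\log a)$ nats, which is at most $a^3$ for large $\ell$.

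*Rate.* A complex variable with mean modulus $\Delta$ has differential entropy at most $\log(\pi e^2\Delta^2/2)$. The data symbols are independent and the logarithm is concave. The mutual information between a mobile's data and its estimates is therefore at least $\log(2/(e\Delta^2))$ per data symbol. Independent repetitions of the whole construction form a memoryless channel, on which Gaussian codebooks achieve this value.

Each data symbol costs $\tau_\ell$ channel uses. By (6) and (7), all but a fraction $O(a^{-1/2})$ of the mobiles of a cluster achieve
$$R\ge\frac{\alpha-2}{4}\cdot\frac{\ell\log2}{1+2^{-\ell_0}}-O(1).$$
Choose the largest $\ell$ with $a^3\le\min\{\rho,F\}$. Then $\ell\log2=(1-o(1))\log\log\min\{\rho,F\}$. Since $\ell_0$ is arbitrary, Theorem 1 follows. ∎

### D. Reduction of the upper bound to a single block

*Squares.* Put
$$m=2T(\lceil B\rceil+1),\qquad K=2m\lceil\log\rho\rceil,$$
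and let $L$ be the least integer with $3^{L-1}\ge\log\rho$. A square of level $0$ is a cell. For $1\le\ell\le L$, a square of level $\ell$ is a $b_\ell\times b_\ell$ array of squares of level $\ell-1$, called its children, where $b_\ell=K^{3^{\ell-1}}$. It has $N_\ell=K^{3^\ell-1}$ cells, so $b_{\ell+1}=KN_\ell$. Tile the network by squares of level $L$, leaving $o(N)$ cells uncovered.

*Probes.* Let $D_k=\operatorname{diag}_j(\sigma_{kj}^2)$. For a square $P$, let $D_P$ be this matrix for a fixed mobile in $P$. To each child of $P$ attach a *probe*. This is an auxiliary receiver with no message and no feedback, with independent noise and an independent channel row of covariance $D_P$. Probes do not affect the code.

The *receivers of $P$* are its mobiles and the probes of its proper subsquares. If $P$ has level $\ell$, then (1) shows that each of them satisfies
$$D_P/\lambda_\ell\preceq D_k\preceq\lambda_\ell D_P,\qquad\lambda_\ell=\kappa^2N_\ell^{\alpha/2}. \tag{12}$$

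*One block.* Fix a code of $n$ blocks. Consider one block, with input $X$, and define:

- $U_k$, the message (if any) and the earlier outputs of receiver $k$;
- $\Theta_k=(H_k,Y_k)$, its current channel row and output;
- $\mathcal F_0$, the shared randomness, all earlier channels, and the timely reports of this block.

Given $\mathcal F_0$, the pairs $(H_k,Z_k)$ are mutually independent and independent of $(X,(U_k)_k)$. Also $I(H_k;\mathcal F_0)\le B$.

Let $k$ be a mobile and $\mathcal A$ a set of other receivers. Give $k$ the messages and outputs of $\mathcal A$. Fano's inequality yields
$$nTR_k\le\sum_{t=1}^n I(U_k;\Theta_k,\Theta_{\mathcal A}\mid U_{\mathcal A},\mathcal F_0)+o(n), \tag{13}$$
where the variables in term $t$ refer to block $t$. To obtain this, expand the mutual information over the blocks, and move the earlier outputs of $k$ from the conditioning to the first argument. The timely reports carry no information about the $U$'s. Given the reports, the channel rows of the remaining receivers add none.

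For an ordered list $k_1,k_2,\dots$ of distinct receivers, define
$$\Phi(\text{list}\mid\mathcal F)=\sum_{i:\ k_i\text{ a mobile}}I\big(U_{k_i};\Theta_{k_1},\dots,\Theta_{k_i}\mid U_{k_1},\dots,U_{k_{i-1}},\mathcal F\big).$$
By (13), the sum rate of the listed mobiles is at most the block average of $\Phi(\text{list}\mid\mathcal F_0)/T$, plus $o(1)$.

From now on, $\mathcal F$ consists of $\mathcal F_0$ and some of the $U$'s and $\Theta$'s. A receiver is *fresh* if its $\Theta$ is not included in $\mathcal F$. With $\bar X=E[X\mid\mathcal F]$, define
$$\Psi_P(\mathcal F)=E\log\det\Big(I+E\big[(X-\bar X)^*D_P(X-\bar X)\mid\mathcal F\big]\Big)\ \ge 0.$$
Equivalently,
$$\Psi_P(\mathcal F)=\min E\Big[\log\det\Sigma+\operatorname{tr}\Sigma^{-1}\big(I+(X-\hat X)^*D_P(X-\hat X)\big)-T\Big], \tag{14}$$
where the minimum is over $\mathcal F$-measurable $\hat X$ and $\Sigma\succ0$. In particular, $\Psi_P$ does not increase when $\mathcal F$ grows.

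The next lemma compares all receivers of a square with this single quantity.

**Lemma 2.** Let $k$ be a fresh receiver of a square $P$ of level $\ell$. Let $\Theta^\circ$ be the observations of $m$ other fresh probes with covariance $D_P$. Then
$$\Psi_P(\mathcal F,\Theta_k,\Theta^\circ)-\Lambda_\ell\ \le\ I(X;\Theta_k\mid\mathcal F)\ \le\ \Psi_P(\mathcal F)+\Lambda_\ell,$$
where $\Lambda_\ell=T[\log\lambda_\ell+\log(1+B)+6]\le cT3^\ell\log K$.

*Proof:* See the Appendix.

Within a square of level $L$, every $\Psi_P$ is at most
$$\psi=T\log\Big(1+\frac1T\sum_kE\|D_k^{1/2}X\|^2\Big),$$
where the sum is over the mobiles of that square. The sum of $D_k$ over all mobiles of the network is at most $cI$. By concavity and the power constraint, the average of $\psi$ over blocks and level $L$ squares satisfies, for large $N$,
$$\bar\psi\le T\log(1+c\rho N_L)\le cT\log\rho\,\log K. \tag{15}$$

### E. Rate upper bound

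*Random lists.* We assign a random list to every square. The list of a cell is its mobile followed by its probe. For a square of level $\ell\ge1$, write $b=b_\ell$ and $q=b^2-m$, and proceed as follows.

1. Draw independent lists for all children, and order the children uniformly at random.
2. Draw an independent integer $\zeta\le q$ with $\Pr(\zeta\ge j)=w_j=\min\{1,b/j\}$ for $1\le j\le q$.
3. Concatenate the lists of the first $\zeta$ children. Append the probe of the square, if it has one.

Since $m\le b/2$,
$$w:=\sum_{j\le q}w_j\ge b+b\log\frac{q+1}{b+1}\ge b\log b,\qquad\Pr(\zeta=q)\ge\frac1b. \tag{16}$$
The expected number of listed mobiles is $\mu_\ell=w\mu_{\ell-1}$, with $\mu_0=1$. Since $\zeta\ge2$, a list with $u$ mobiles has length at most $3u-1$, by induction.

Below, information quantities are evaluated for fixed lists, and $\mathbb E$ averages over the random choices. All mobiles of a square are equally likely to be listed. The average rate in a square of level $L$ is therefore at most the block average of $\mathbb E\Phi/(T\mu_L)$, plus $o(1)$.

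*Decomposition by levels.* Consider a square with side information $\mathcal F$. Let $\mathbf U_j$ and $\mathbf\Theta_j$ collect the variables of the list of its $j$-th child. Put
$$\mathcal F_j=(\mathcal F,\mathbf U_{<j},\mathbf\Theta_{<j}),\qquad x_j=I(\mathbf U_j;\mathbf\Theta_{<j}\mid\mathbf U_{<j},\mathcal F),\qquad j\ge1.$$
The chain rule gives
$$\Phi(\text{list}\mid\mathcal F)\le\sum_{j\le\zeta}\big[x_j+\Phi(\text{list of child }j\mid\mathcal F_j)\big]. \tag{17}$$

We iterate (17) along a random descending path. Start with a square $Q^L$ of level $L$ and with $\mathcal F^L=\mathcal F_0$. At level $\ell$, choose $j$ independently with probability $w_j/w$. Let $Q^{\ell-1}$ be the $j$-th child of $Q^\ell$, and let $\mathcal F^{\ell-1}=\mathcal F^\ell_j$. Writing $k$ for the mobile of $Q^0$, we obtain
$$\frac{\mathbb E\Phi}{\mu_L}\le\mathbb E\,I(U_k;\Theta_k\mid\mathcal F^0)+\sum_{\ell=1}^LS_\ell,\qquad S_\ell=\frac1{\mu_\ell}\sum_{j\le q}w_j\,\mathbb Ex_j, \tag{18}$$
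where the terms of $S_\ell$ refer to $(Q^\ell,\mathcal F^\ell)$.

*One child reveals little about its parent.* For $\ell<L$, let $P=Q^{\ell+1}$, and let $j$ be the position of $Q^\ell$ among its children. Define
$$\eta_\ell=\Psi_P(\mathcal F^{\ell+1}_j)-\Psi_P(\mathcal F^{\ell+1}_{j+m+1})\ge0.$$
The first argument is $\mathcal F^\ell$. The second also contains the list of $Q^\ell$ and the lists of the next $m$ children, which exist because $j\le b^2-m$. In particular, it contains $m$ probes of covariance $D_P$ that lie outside the list of $Q^\ell$.

Summed over $j$, these differences telescope to at most $(m+1)\psi$. By (16), each $j$ has probability at most $1/b_{\ell+1}$. Hence
$$N_\ell\,\mathbb E\eta_\ell\le\frac{2m\psi N_\ell}{b_{\ell+1}}\le\frac{\psi}{\log\rho}. \tag{19}$$

*Level 0.* The two bounds of Lemma 2, with $P=Q^1$, give
$$I(U_k;\Theta_k\mid\mathcal F^0)=I(X;\Theta_k\mid\mathcal F^0)-I(X;\Theta_k\mid\mathcal F^0,U_k)\le2\Lambda_1+\eta_0. \tag{20}$$

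*Higher levels.* Fix $\ell\ge1$, write $\mathcal F=\mathcal F^\ell$, and put
$$f_j=\frac1j\,\mathbb E\,I(X;\mathbf\Theta_{\le j}\mid\mathbf U_{\le j},\mathcal F),\qquad g_j=\mathbb E\,I(X;\mathbf\Theta_j\mid\mathbf\Theta_{<j},\mathbf U_{\le j},\mathcal F).$$
Given $(X,\mathcal F)$, the $\mathbf\Theta$'s are independent of each other and of the $\mathbf U$'s. Each of the $j$ chain rule terms of $jf_j$ can therefore only decrease when it is conditioned on all the other $\mathbf\Theta$'s among the first $j$. The children's lists are exchangeable, so $g_j\le f_j$. The same conditional independence gives, for $j\ge2$,
$$0\le\mathbb Ex_j=(j-1)f_{j-1}-(jf_j-g_j)\le(j-1)(f_{j-1}-f_j).$$
Since $x_1=0$ and $w_j(j-1)\le b$, summing and using (16) yields
$$S_\ell\le\frac{f_1-f_q}{\mu_{\ell-1}\log b_\ell}. \tag{21}$$

Let $\theta\le3\mu_{\ell-1}$ be the expected length of a child's list. The lengths of these lists are independent of the choices that determine $Q^\ell$ and $\mathcal F$.

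Suppose first that $\ell<L$, and let $P=Q^{\ell+1}$. Expand $f_1$ one receiver at a time. The upper bound of Lemma 2 gives
$$f_1\le\theta\big(\mathbb E\Psi_P(\mathcal F)+\Lambda_{\ell+1}\big).$$

To bound $f_q$, condition on $\zeta=q$ in $Q^\ell$. This does not change the law of the children's lists. On this event the list of $Q^\ell$ contains the first $q$ of them. By the lower bound of Lemma 2 and the monotonicity of $\Psi_P$, each receiver in the expansion of $qf_q$ then contributes at least $\Psi_P(\mathcal F)-\eta_\ell-\Lambda_{\ell+1}$. There are at most $3qN_{\ell-1}$ such receivers, so
$$f_q\ge\theta\big(\mathbb E\Psi_P(\mathcal F)-\Lambda_{\ell+1}\big)-3N_{\ell-1}\mathbb E[\eta_\ell\mid\zeta=q].$$
By (16), $\mathbb E[\eta_\ell\mid\zeta=q]\le b_\ell\,\mathbb E\eta_\ell$. Substituting in (21),
$$S_\ell\le\frac{6\Lambda_{\ell+1}+3N_\ell\,\mathbb E\eta_\ell}{\log b_\ell},\qquad1\le\ell<L. \tag{22}$$

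For $\ell=L$, use $f_q\ge0$ and the upper bound of Lemma 2 with $P=Q^L$. This gives
$$S_L\le\frac{3(\psi+\Lambda_L)}{\log b_L}. \tag{23}$$

*Summation.* Average over the blocks and the level $L$ squares, and recall that $\log b_\ell=3^{\ell-1}\log K$. By (15) and (19), the bound (20) is at most $cT\log K$, and each of (22) and (23) is at most $cT$. By (18), the average rate of the covered mobiles is at most
$$c(\log K+L)\le c\,\big[\log\log\rho+\log T+\log(1+B)\big].$$

For an uncovered mobile, use (13) with $\mathcal A=\emptyset$ and the upper bound of Lemma 2 for its own cell. Its rate is at most the block average of $\log(1+E\|D_k^{1/2}X\|^2/T)+\Lambda_0/T$. By concavity and the power constraint, these $o(N)$ mobiles have total rate $o(N)$. This proves Theorem 2. ∎

## V. Numerical example

We illustrate the source of the gain by evaluating the recursion (11) for $\alpha=4$ and $\ell_0=3$. In this case the factor $n_\ell^{1-\alpha/2}$ in the cleaning round of $\Pi_{\ell+1}$ is worth $2^\ell$ bits. The table lists the total of these gains. For comparison, its last column uses the same pairing rounds with a single cleaning round at the end.

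| $\ell$ | Rounds $\tau_\ell$ | Total gain (bits) | Gain per round | Gain per round, single cleaning |
|---|---|---|---|---|
| 4 | 17 | 8 | 0.47 | 0.47 |
| 6 | 71 | 96 | 1.35 | 0.86 |
| 8 | 287 | 640 | 2.23 | 0.96 |
| 10 | 1151 | 3584 | 3.11 | 0.99 |

With one scale the gain per round saturates, as the rough count in Section I predicts. With all scales it grows linearly in $\ell$. These figures are not net rates. They omit the constant in (11) and the power $n_\ell$ of the summed vector, which together cost a bounded amount per round.

## VI. Conclusions

With completely outdated CSI, the capacity per mobile of an infinite cooperating network is of order $\log\log\rho$. Output feedback, additional antennas, and timely CSI sent over a fixed fraction of the uplink all leave this order unchanged.

Several questions remain. The leading constants of the two bounds do not match. When the outdated feedback has rate $F$ much smaller than $\rho$, we have shown that order $\log\log F$ is achievable, but not that it is optimal. Finally, the scheme needs extremely long blocks for matching, and each receiver must know the channel labels of its cluster. Its performance with limited delay or with estimated channels is not addressed here.

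## Appendix: Proof of Lemma 2

Write $H$, $Y$, $\Theta$, $D$ and $\lambda$ for $H_k$, $Y_k$, $\Theta_k$, $D_P$ and $\lambda_\ell$. Since $k$ is fresh, $H$ is independent of $X$ given $\mathcal F$, and $I(H;\mathcal F,X)\le B$.

*Upper bound.* Let $\Sigma$ be the minimizer in (14), and put
$$\Xi=E[(X-\bar X)\Sigma^{-1}(X-\bar X)^*\mid\mathcal F].$$
By (12), $\operatorname{tr}(D_k\Xi)\le\lambda T$. For an independent copy $H'$ of $H$, it follows that
$$E\big[e^{H'\Xi H'^*/(2\lambda T)}\mid\mathcal F\big]=\det\big(I-D_k\Xi/(2\lambda T)\big)^{-1}\le2.$$
Then (2) gives $E[H\Xi H^*]\le2\lambda T(B+\log2)$. Therefore
$$E\|(Y-H\bar X)\Sigma^{-1/2}\|^2\le T+E[H\Xi H^*]\le3\lambda T(1+B).$$
The Gaussian maximum entropy bound now gives
$$I(X;\Theta\mid\mathcal F)=h(Y\mid H,\mathcal F)-T\log(\pi e)\le\Psi_P(\mathcal F)+T\log\big(3\lambda(1+B)\big).$$

*Lower bound.* We first show that $(\mathcal F,\Theta)$ locates $X$ near a subspace of low dimension. The probes then determine the position within that subspace.

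Let $p=\lceil B\rceil+1$. Let $X^0=X,X^1,\dots,X^p$ be conditionally i.i.d. given $(\mathcal F,\Theta)$, and put
$$\Delta=[X^1-X^0,\dots,X^p-X^0].$$
The vectors $Y-HX^u$ are conditionally i.i.d., and each has the law of the noise. Hence $E\|H\Delta\|^2\le2pT$. Apply (2) with $f=-\|H\Delta\|^2$, and then the chain rule:
$$E\log\det(I+\Delta^*D_k\Delta)-2pT\le I(H;\mathcal F,X^0,\dots,X^p)\le B+p\,I(X;\Theta\mid\mathcal F). \tag{24}$$
The last step uses $I(H;X^u\mid\mathcal F,X^{<u})\le I(\Theta,X^{<u};X^u\mid\mathcal F)=I(X;\Theta\mid\mathcal F)$.

Let $\Delta_u=D^{1/2}(X^u-X^0)$. Let $O_u$ have orthonormal columns spanning the columns of $\Delta_{<u}=[\Delta_1,\dots,\Delta_{u-1}]$, and put
$$G_u=I+\Delta_u^*(I-O_uO_u^*)\Delta_u.$$
Since $(I+\Delta_{<u}\Delta_{<u}^*)^{-1}\succeq I-O_uO_u^*$, successive Schur complements give
$$\det(I+\Delta^*D\Delta)\ge\prod_{u=1}^p\det G_u.$$
Combining this with (12), (24) and $B/p\le1$, we find an index $u$ with
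$$E\log\det G_u\le I(X;\Theta\mid\mathcal F)+T\log\lambda+3T. \tag{25}$$

The triple $(X^u,\mathcal F,\Theta)$ has the law of $(X,\mathcal F,\Theta)$, so we may regard $X^u$ as the transmitted input. Then $V=(X^0,\dots,X^{u-1})$ is generated from $(\mathcal F,\Theta)$ by independent randomization, and estimates that use $V$ are allowed in (14).

Condition on $(X^u,V)$. Let $d\le(p-1)T$ be the number of columns of $O_u$, and put $\xi=O_u^*\Delta_u$. Write the channel row of a probe as $H^\circ=vD^{1/2}$, with $v$ standard Gaussian. Its output satisfies
$$Y^\circ-H^\circ X^0=(vO_u)\xi+z,$$
where $z$ is Gaussian with covariance $G_u$ and is independent of the standard Gaussian row $vO_u$.

The $m=2pT$ probes thus form a Gaussian linear regression. Let $\hat\xi$ be the least squares estimate, and let $\hat G$ be the residual Gram matrix divided by $m-d$. These two are independent, and $(m-d)\hat G$ is Wishart with $m-d$ degrees of freedom and covariance $G_u$. Since $m-d\ge\max\{d,2T\}$, (3) gives
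$$E(\hat\xi-\xi)^*(\hat\xi-\xi)=\frac{d}{m-d}\,G_u\preceq G_u,\qquad E\hat G^{-1}\preceq2G_u^{-1},\qquad E\hat G=G_u.$$

In (14), take $\Sigma=\hat G$ and $\hat X=X^0+D^{-1/2}O_u\hat\xi$. Then
$$I+(X^u-\hat X)^*D(X^u-\hat X)=G_u+(\hat\xi-\xi)^*(\hat\xi-\xi),$$
so the trace term has mean at most $4T$. By the concavity of $\log\det$,
$$\Psi_P(\mathcal F,\Theta,\Theta^\circ)\le E\log\det G_u+3T.$$
Together with (25), this proves the lemma. ∎
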